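\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\pa{\partial}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newenvironment{pf}{\par\noindent{\it Proof.--} }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Classical particles in magnetic bottles:\\ confinement without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a classical charged particle in an open subset of $\bR^d$. The magnetic field tends to infinity at the boundary and varies slowly on the scale of the Larmor radius. In the plane, we prove that every trajectory stays in a compact set for all time. No symmetry, no twist condition and no regularity of the boundary are assumed. In dimension three, almost every trajectory is complete and recurrent, with a nearly optimal loss cone estimate. The exponent measuring slow variation is optimal in both results. In every dimension, we answer a question of Colin de Verdi\`ere and Truc for two further classes of fields. In particular, a semialgebraic field which confines the quantum particle confines almost every classical one.
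\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

Let $B=dA$ be a magnetic field in an open set $\Omega\subset\bR^d$, and let $D$ be the distance to $\pa\Omega$. Colin de Verdi\`ere and Truc \cite{CT} proved that the operator $H_A=-(\nabla-iA)^2$ is essentially self-adjoint on $C_0^\infty(\Omega)$ if $|B|\geq(1+\eta)D^{-2}$ near the boundary and the direction of $B$ is regular there. Such a field confines the quantum particle. Their first open problem \cite[Section 1.4]{CT} is to describe the classical motion in such a box, and in particular to decide whether almost all trajectories avoid the boundary.

There are two levels of classical confinement. The weaker one is \emph{completeness}: the boundary is not reached in finite time. The stronger one is \emph{trapping}: the particle stays in a compact subset of $\Omega$ forever. Both questions also make sense for the magnetic bottles of \cite{AHS}, where $\Omega=\bR^d$ and $|B|\to\infty$ at infinity. We treat the two situations together.

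\subsection{Previous works}

Martins \cite{Ma1} proved completeness in smooth planar domains when $B$ is not integrable along the normals to the boundary while its tangential derivative is. He asked whether the second condition can be removed, and pointed out that the field $(2+\sin\varphi)D^{-2}$ in the disc is not covered. Nguyen Duc, Raymond and V\~u Ng\d{o}c \cite{NRV} treated fields which, in tubular coordinates, differ by a bounded amount from a function of $D$. They obtained trapping for radial fields. In higher dimension, Martins \cite{Ma2} considered $C^1$-bounded perturbations of $f(D)\,dD\wedge\sigma$, with $f$ non-integrable and $\sigma$ a closed 1-form on $\pa\Omega$. He showed that a trajectory can only end at a zero of $\sigma$. In all these works the singular part of the field has an approximate symmetry, which yields an almost conserved momentum.

Trapping is usually obtained from KAM theory. See \cite{Ar,Br,Tr} for axially symmetric fields, and \cite{Ca,AB} for slow particles on surfaces under non-degeneracy conditions. The use of invariant curves to prove that all solutions of a system are bounded is familiar from Littlewood's problem \cite{DZ}.

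Without symmetry, the basic tool in dimension three is the magnetic moment, which Kruskal \cite{Kr} constructed to all orders; see also \cite{BuS}. Rigorous results on its approximate conservation, such as \cite{BS,BG}, concern a fixed field multiplied by a large parameter, over a finite time.

\subsection{Rough description of the results}

The Larmor radius is of order $|B|^{-1}$. We call $B$ \emph{slowly varying} if it is smooth on the scale $|B|^{-\delta}$ for some $\delta<1$. For such fields, tending to infinity at the ends of $\Omega$, we prove the following.
\begin{itemize}
\item If $d=2$, every trajectory is trapped (Theorem \ref{t1}).
\item If $d=3$, almost every trajectory is complete and recurrent (Theorem \ref{t2}).
\item Both statements fail for $\delta=1$.
\end{itemize}
The boundary is arbitrary, and nothing is assumed about the direction of $B$ or the shape of its level sets. The main new point in the plane is that the twist needed in KAM theory is automatic. The drift period along a level curve must eventually grow. If it stays nearly constant until the curve approaches a critical point, then that point is a saddle, and the saddle creates twist.

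In any dimension, we prove completeness of almost every trajectory in two more cases.
\begin{itemize}
\item The hypotheses of \cite{CT} hold, the boundary is piecewise smooth, and $\nabla(1/|B|)\to0$ at the boundary (Theorem \ref{t3}).
\item $\Omega$ and $B$ are semialgebraic and $H_A$ is essentially self-adjoint (Theorem \ref{t4}).
\end{itemize}
Each of these theorems assumes some control on the oscillations of $B$. We make no claim about fields which are only known to be large.

\subsection{Open problems}

\begin{itemize}
\item In dimension three, which slowly varying fields trap almost every trajectory? We only show that $|B(x(t))|=O(|t|^{1+\epsilon})$ almost surely.
\item Does Theorem \ref{t2} hold for fields of rank at least four? Resonances between the Larmor frequencies obstruct our proof.
\end{itemize}

\section{Definitions and background results}

\subsection{The magnetic flow}

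Let $\Omega\subset\bR^d$ be open, $d\geq2$, and let $B=\sum_{j<k}b_{jk}\,dx_j\wedge dx_k$ be a smooth closed 2-form on $\Omega$. We write $\tilde B=(b_{jk})$ for its antisymmetric matrix and
\[ \beta=\Big(\sum_{j<k}b_{jk}^2\Big)^{1/2} \]
for its strength. This norm is equivalent to the spectral norm used in \cite{CT}, and equal to it if $d\leq3$. A \emph{trajectory} is a maximal solution in $\Omega$ of
\begin{equation}\label{lor}
\ddot x=\tilde B(x)\dot x,\qquad\text{that is,}\qquad w\cdot\ddot x=B(w,\dot x)\ \text{ for all }w\in\bR^d .
\end{equation}
It is \emph{complete} if it is defined for all $t\in\bR$. The speed $s=|\dot x|$ is constant, and the flow $\phi_t$ preserves the product measure on $M_s=\Omega\times\{|v|=s\}$. ``Almost every trajectory'' means almost every initial condition in $M_s$, for each $s>0$.

Rescaling or reversing time replaces $B$ by a constant multiple. In the proofs we therefore take $s=1$, put $M=M_1$, and consider positive times. Let $\tau(z)\in(0,\infty]$ be the lifetime of $z\in M$. If $\tau<\infty$, then $x(t)$ converges to a point of $\pa\Omega$, the \emph{end point}. Invariance of the measure gives, for every measurable $F\geq0$,
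\begin{equation}\label{liou}
\int_M\int_0^{\min(T,\tau(z))}F(\phi_tz)\,dt\,dz\leq T\int_MF\,dz .
\end{equation}

\subsection{Faces and null sets}

A \emph{face} is a pair $(V,f)$, where $V\subset\bR^d$ is open and $f\in C^\infty(V)$ has no critical point, such that $V_+=\{f>0\}\subset\Omega$ and $\Sigma=\{f=0\}$ is a non-empty subset of $\pa\Omega$. A trajectory \emph{ends on this face} if its end point lies in $\Sigma$ and $x(t)\in V_+$ for $t$ close to $\tau$. We denote the Hausdorff measure by $\mathcal H^{d-1}$. The next lemma is in the spirit of \cite{Ai}.

\begin{lemma}\label{null}
The following sets of trajectories have measure zero:

(a) those whose end point lies in a given set $Z$ with $\mathcal H^{d-1}(Z)=0$;

(b) those which end on a given face with $f(x(t))=o(\tau-t)$.
\end{lemma}

\begin{pf}
We may assume $1/T\leq\tau\leq T$.

(a) Cover $Z$ by balls of radii $r_i<1/T$ with $\sum r_i^{d-1}$ arbitrarily small. Let $F=\sum r_i^{-1}1_{Q_i}$, where the $Q_i$ are the doubled balls. The integral of $F$ along a trajectory ending in $Z$ is at least $1$, while $\int_MF\leq C\sum r_i^{d-1}$. Apply (\ref{liou}).

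(b) We may assume that the end point lies in an open set $V'\Subset V$. The functions $F_\eta=\eta^{-1}1_{V'\cap\{0<f<\eta\}}$ have bounded integrals over $M$. Their integrals along each trajectory considered tend to infinity as $\eta\to0$. Apply (\ref{liou}) and Fatou's lemma.
\end{pf}

\subsection{Slowly varying bottles}

\begin{definition}\label{bottle}
The pair $(\Omega,B)$ is a {\rm slowly varying bottle} if there are $m\geq0$, $0<\delta<1$ and $\lambda_0\geq1$ such that:

(H1) for $\lambda\geq1$, the set $\{\beta\leq\lambda\}$ is a compact subset of $\Omega$ of volume $O(\lambda^m)$;

(H2) on $U=\{\beta>\lambda_0\}$, we have $|\pa^\gamma B|\leq C_\gamma\beta^{1+\delta|\gamma|}$ for every multi-index $\gamma$.
\end{definition}

If $\Omega$ is bounded, (H1) just says that $\beta\to\infty$ at the boundary. We put
\[ \kappa=1-\delta>0 .\]
By (H1) and (H2), when $\beta(x)>2\lambda_0$ the ball of radius $c\beta(x)^{-\delta}$ around $x$ lies in $U$, and $\beta$ varies on it by less than a factor $2$.

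Let $S^p$ be the space of \emph{symbols} of order $p$, that is, smooth functions on $U$ with $|\pa^\gamma f|\leq C_\gamma\beta^{p+\delta|\gamma|}$. We allow ourselves to increase $\lambda_0$, and we put $S^{-\infty}=\bigcap_pS^p$. Orders add under products, and $\beta^p\in S^p$. A series $\sum f_k$ of symbols whose orders decrease to $-\infty$ has an asymptotic sum $\sum\chi(\beta/\lambda_k)f_k$, with $\lambda_k$ increasing fast enough. Here and below, $\chi$ is a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\subsection{Two quoted theorems}

\begin{theorem}[Moser's small twist theorem \cite{Mo}; see also \cite{Or}]\label{moser}
There exist an integer $k_0$ and $\epsilon_0>0$ with the following property. Let $\alpha\in\bR$ and $0<|\eta|\leq1$. Let
\[ \Psi(\varphi,I)=\big(\varphi+\alpha+\eta\,(I+f_1(\varphi,I)),\ I+\eta f_2(\varphi,I)\big) \]
be a smooth embedding of $\bR/\bZ\times[-1,1]$ into $\bR/\bZ\times\bR$, with $\|f_j\|_{C^{k_0}}\leq\epsilon_0$. If every non-contractible Jordan curve meets its image, then $\Psi$ has an invariant non-contractible Jordan curve.
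\end{theorem}

The second result is Puiseux's theorem with parameters \cite{Pa}, combined with a stratification of the boundary. It is used only for Theorem \ref{t4}.

\begin{theorem}\label{puis}
Let $\Omega$ and the coefficients of $B$ be semialgebraic. Near $\mathcal H^{d-1}$-almost every point of $\pa\Omega$ there are analytic coordinates $(f,y)$ in which $\pa\Omega=\{f=0\}$ and the following holds. On each side contained in $\Omega$, say $f>0$, either $B=0$ or
\begin{equation}\label{px}
B=f^{-\alpha}\hat B(f^{1/q},y),
\end{equation}
where $\alpha$ is rational, $q\geq1$ is an integer, the coefficients of $\hat B$ are analytic, and $\hat B(0,y)\neq0$.
\end{theorem}

\section{Main results}

\begin{theorem}\label{t1}
Let $d=2$ and let $(\Omega,B)$ be a slowly varying bottle. Then every trajectory is complete and stays in a compact subset of $\Omega$. More precisely, let $K=(m+5)/\kappa$. For each $s>0$ there is $C$ such that every trajectory of speed $s$ satisfies
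\[ \beta(x(t))\leq C\big(1+\beta(x(0))\big)^K\qquad\text{for all }t\in\bR . \]
\end{theorem}

\begin{theorem}\label{t2}
Let $d\geq3$ and let $(\Omega,B)$ be a slowly varying bottle with $B\wedge B=0$, which is automatic if $d=3$.

(a) Almost every trajectory is complete and recurrent: it returns arbitrarily close to its initial condition at arbitrarily large times.

(b) Let $s,\epsilon>0$ and let $\Omega_0\subset\Omega$ be compact. For $T>0$ and $\lambda$ large, the initial conditions in $M_s$ over $\Omega_0$ which reach $\{\beta\geq\lambda\}$ before time $T$ have measure at most $CT\lambda^{-1+\epsilon}$, with $C$ independent of $T$ and $\lambda$.

(c) Almost every trajectory satisfies $\beta(x(t))=O(|t|^{1+\epsilon})$ as $|t|\to\infty$, for every $\epsilon>0$.
\end{theorem}

\begin{theorem}\label{t3}
Let $d\geq2$. Assume that $\pa\Omega$ is a smooth hypersurface outside a closed set $Z$ with $\mathcal H^{d-1}(Z)=0$. Assume that, as $x$ tends to any point of $\pa\Omega\setminus Z$,
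\begin{equation}\label{reg}
\beta\to\infty,\qquad\nabla(1/\beta)\to0,\qquad B/\beta\ \text{ has a limit}.
\end{equation}
Then almost every trajectory is complete.
\end{theorem}

The first and third conditions in (\ref{reg}) are contained in the hypotheses of \cite{CT}.

\begin{theorem}\label{t4}
Let $d\geq2$, and let $\Omega$ and the coefficients of $B$ be semialgebraic.

(a) Almost every trajectory is complete if and only if there is no face with $\beta\in L^1(V_+)$.

(b) If $B=dA$ and $H_A$ is essentially self-adjoint on $C_0^\infty(\Omega)$, then almost every trajectory is complete.
\end{theorem}

The following proposition is proved in Section \ref{s:opt}.

\begin{proposition}\label{opt}
Theorems \ref{t1} and \ref{t2} fail for $\delta=1$. In Theorem \ref{t2}, the word ``almost'' cannot be removed, and $\lambda^{-1+\epsilon}$ cannot be replaced by $o(\lambda^{-1})$.
\end{proposition}

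\section{Proof of the main results}

\subsection{Averaging in the plane}

Let $d=2$, and write $\dot x=(\cos\theta,\sin\theta)$. Then $\dot\theta=-b_{12}$, so $\theta$ can serve as time in $U$. For the area form $\beta\,dx_1\wedge dx_2$, the Hamiltonian vector field of a function $f$ is
\[ X_f=\beta^{-1}(-\pa_2f,\pa_1f). \]
Equation (\ref{lor}) becomes the $2\pi$-periodic Hamiltonian system
\begin{equation}\label{per}
\frac{dx}{d\theta}=X_H,\qquad H=\pm(x_2\cos\theta-x_1\sin\theta),
\end{equation}
where $\pm$ is the locally constant sign of $b_{12}$. In the next lemma, symbols depend smoothly and periodically on $\theta$.

\begin{lemma}\label{av}
Where $\beta$ is large, there is a $2\pi$-periodic symplectic change of variables $x=\Phi_\theta(y)$, with $|x-y|=O(1/\beta)$, which turns (\ref{per}) into
\begin{equation}\label{nf}
\frac{dy}{d\theta}=X_{h+E},\qquad h(y)-\frac1{2\beta(y)}\in S^{-1-\kappa},\qquad E(y,\theta)\in S^{-\infty}.
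\end{equation}
\end{lemma}

\begin{pf}
Let $w_0=\pm(x_1\cos\theta+x_2\sin\theta)$, so that $\pa_\theta w_0=H$ and $X_{w_0}H=1/\beta$. Let $w=w_0+w'$ with $w'\in S^{-1-\kappa}$. The components of $X_w$ lie in $S^{-1}$. Hence $X_wH\in S^{-1}$, and $X_w$ maps $S^p$ into $S^{p-\kappa}$.

In the coordinates $\xi=\beta(x_0)^\delta(x-x_0)$, the field $X_w$ is $O(\beta(x_0)^{-\kappa})$ with all its derivatives. For frozen $\theta$, its flow $\Phi_\theta^u$, $|u|\leq1$, is therefore defined where $\beta$ is large, and composition with this flow preserves each $S^p$. Take $\Phi_\theta=\Phi^1_\theta$. By Taylor's formula in $u$, the new Hamiltonian is
\[ \hat H=H\circ\Phi_\theta-\int_0^1(\pa_\theta w)\circ\Phi_\theta^u\,du
\ \sim\ -\pa_\theta w'+\sum_{j\geq1}X_w^j\Big(\frac H{j!}-\frac{\pa_\theta w}{(j+1)!}\Big). \]
Thus $\hat H=1/(2\beta)$ modulo $S^{-1-\kappa}$. Adding to $w'$ a term $w_k\in S^{-1-k\kappa}$, $k\geq1$, changes $\hat H$ by $-\pa_\theta w_k$ modulo $S^{-1-(k+1)\kappa}$. We choose $w_1,w_2,\dots$ successively so as to remove the $\theta$-dependent part of $\hat H$ at each order. We then take $w'\sim\sum w_k$, and let $h$ be the mean of $\hat H$ over $\theta$.
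\end{pf}

We have $h(y)\sim1/(2\beta(x))$ as $\beta\to\infty$. Theorem \ref{t1} therefore follows from the next statement, applied with $1/a$ a large multiple of $1+\beta(x(0))$.

\begin{proposition}\label{barrier}
For all small $a>0$, no solution of (\ref{nf}) joins a point $y_+$ with $h(y_+)=2a$ to a point $y_-$ with $h(y_-)=a^K/2$.
\end{proposition}

We argue by contradiction. In the next two subsections we fix such a solution, and all constants are independent of it and of $a$.

\subsection{The twist is automatic}

A \emph{loop} is a connected component $\Gamma$ of a level set $\{h=e\}$, with $a^K\leq e\leq a$, which contains no critical point and separates $y_+$ from $y_-$ in $\bR^2$. It is a periodic orbit of $X_h$. We put
\[ P(\Gamma)=\oint_\Gamma dt=\oint_\Gamma\frac{\beta\,|dy|}{|\nabla h|},\qquad g(\Gamma)=\min_\Gamma|\nabla h| . \]
One of the points $y_\pm$ lies inside $\Gamma$, and $h(y_\pm)$ differs from $e$ by a factor at least $2$. Since $|\nabla h|\leq Ch^{1-\delta}$ and $|X_h|\leq Ch^{2-\delta}$, it follows that
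\begin{equation}\label{low}
\diam\Gamma\geq c\,e^\delta,\qquad P(\Gamma)\geq c\,e^{-2\kappa}.
\end{equation}

We start from a loop given by a simple case of the quantitative Sard theorem \cite{Yo}. Let $n_0=2m+8$.

\begin{lemma}\label{start}
There is a loop, at a level $e_0\in[a/2,a]$, with $g\geq a^{n_0}$ and $P\leq a^{-n_0}$.
\end{lemma}

\begin{pf}
Cover $\{a/2\leq h\leq a\}$ by $O(a^{-m}\ell^{-2})$ squares of side $\ell=a^{m+4}$. On these squares $|\nabla^3h|\leq Ca^{-2}$. If $|\nabla h|\leq\ell^2=a^{n_0}$ at two points of the same square, the trapezoid rule shows that the two values of $h$ differ by $O(a^{-2}\ell^3)$. The levels containing such a point thus form a set of measure $O(a^{-m-2}\ell)=O(a^2)$.

By the coarea formula, the sum of the periods of the components of $\{h=e\}$ has integral $O(a^{-m-1})$ over $e\in[a/2,a]$. So this sum is at most $a^{-n_0}$ outside a set of measure $O(a^2)$.

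Choose $e_0$ outside both sets. A path from $y_+$ to $y_-$ in the domain of $h$, transverse to $\{h=e_0\}$, crosses that level an odd number of times. It then crosses one component an odd number of times, and this component is a loop.
\end{pf}

Let $N>n_0$ be a large exponent, to be fixed in Lemma \ref{saddle}. Follow this loop towards lower levels along the gradient of $h$. We get a smooth family of loops $\Gamma_e$, and we write $P(e)$, $g(e)$ for their periods and minimal gradients. Stop at the first level $e_1<e_0$ where
\[ \text{(i)}\quad|P(e_1)-P(e_0)|=1\qquad\text{or}\qquad\text{(ii)}\quad g(e_1)=a^N . \]
This happens before the level $a^K$ is reached, by (\ref{low}) and because $2\kappa K=n_0+2$. The annulus $\mathcal A=\bigcup_{e_1\leq e\leq e_0}\Gamma_e$ contains no critical point, so it is a connected component of $\{e_1\leq h\leq e_0\}$.

\begin{lemma}\label{saddle}
If $N$ is large enough, depending only on $m$ and $\delta$, then in case (ii) we have $P'(e_1)\leq-1$.
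\end{lemma}

\begin{pf}
Write $\Gamma=\Gamma_{e_1}$. Choose $\epsilon=a^n$, with $n$ depending only on $m$ and $\delta$, such that
\[ P(e_1)\leq1/\epsilon,\qquad\diam\Gamma\geq\epsilon,\qquad g(e_0)\geq\epsilon, \]
and such that $h$, $\beta$, $1/\beta$ and their derivatives of order at most $5$ are bounded by $1/\epsilon$ on the $\epsilon$-neighbourhood of $\Gamma$. The exponents $n_1,n_2,\dots$ below do not depend on $N$.

\smallskip
\emph{Step 1: nearly critical points of $\Gamma$ are close to saddles.}
Let $p\in\Gamma$ with $|\nabla h(p)|\leq\epsilon^{10}$. Let $L$ be the traceless matrix obtained by composing $\beta(p)^{-1}\nabla^2h(p)$ with the rotation by $\pi/2$. Then
\[ X_h(p+\zeta)=L\zeta+O(\epsilon^{10}+\epsilon^{-2}|\zeta|^2). \]
Suppose that $\det L\geq-\epsilon^2$. Since $L^2=-(\det L)\,\mathrm{Id}$, we have $\|e^{tL}\|\leq C(1+t\|L\|)\leq C\epsilon^{-2}$ for $0\leq t\leq1/\epsilon$. Let $p+\zeta(t)$ be the orbit of $p$. By Duhamel's formula, $|\zeta|\leq C\epsilon^7$ on this time interval as long as $|\zeta|\leq\epsilon^6$. So the orbit stays within $\epsilon^6$ of $p$ during a whole period. This contradicts $\diam\Gamma\geq\epsilon$.

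Hence $\det\nabla^2h(p)\leq-\epsilon^2$ and $\|\nabla^2h(p)^{-1}\|\leq C\epsilon^{-3}$. By the inverse function theorem, $h$ has a critical point $q$ with
\[ |q-p|\leq C\epsilon^{-3}|\nabla h(p)|,\qquad\det\nabla^2h(q)\leq-\epsilon^2/2 . \]

\smallskip
\emph{Step 2: Morse charts.}
After a linear change of variables and a dilation by a power of $\epsilon$, the Morse lemma applies at each such $q$ with uniform constants. We get coordinates $z=(u,w)$ on a disc $|z|<2r$, $r=\epsilon^{n_1}$, in which
\[ h=h(q)+uw . \]
The charts and their inverses have $C^2$ norms bounded by a fixed power of $1/\epsilon$. Each disc contains only one critical point. After increasing $n_1$, the discs are therefore disjoint, and there are finitely many of them. Let $\rho\,|du\,dw|$ be the area form in a chart. For a suitable $n_2$, we have in every disc
\[ \epsilon^{n_2}\leq\rho,\qquad|\nabla\rho|\leq\epsilon^{-n_2},\qquad\epsilon^{n_2}|z|\leq|\nabla h|\leq\epsilon^{-n_2}|z| , \]
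and every point of $\Gamma$ where $|\nabla h|\leq\epsilon^{n_2}$ lies in an inner disc $|z|<r$.

The curve $\Gamma$ meets an inner disc along branches of the hyperbola $uw=\xi$, where $\xi=e_1-h(q)\neq0$. Call such a branch \emph{close} if $|\xi|\leq\epsilon^{n_3}$, where $n_3$ is large compared with $n_1$ and $n_2$.

We claim that close branches have $\xi>0$. Suppose $\xi<0$, and consider the segment from the vertex of the branch to $q$. Along it, $h$ increases from $e_1$ and $|\nabla h|\leq\epsilon^{-n_2}\sqrt{2|\xi|}<\epsilon$. Either this segment stays in $\mathcal A$ up to $q$, or it meets $\Gamma_{e_0}$. The first is impossible because $q$ is critical, and the second because $g(e_0)\geq\epsilon$.

\smallskip
\emph{Step 3: the derivative of the period.}
Let $Y$ be any vector field near $\Gamma$ with $Yh=1$. The divergence theorem and the coarea formula give
\[ P'(e_1)=\oint_\Gamma\dv Y\,dt , \]
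where the divergence refers to the area form. We take $Y=(w\pa_u+u\pa_w)/|z|^2$ in the inner discs and $Y=\nabla h/|\nabla h|^2$ outside the discs. In between we take a convex combination of the two, with weight $\chi(|z|/r)$. On the part of $\Gamma$ outside the close branches, $|\dv Y|\leq\epsilon^{-n_4}$.

In an inner disc,
\[ \dv Y=-\frac{4uw}{|z|^4}+\frac{Y\rho}{\rho}. \]
Parametrise a close branch by $|u|=\sqrt\xi\,e^\sigma$. Then $|z|^2=2\xi\cosh2\sigma$ and $dt=\rho\,d\sigma$, and the range of $\sigma$ contains $[-1,1]$. So this branch contributes at most
\[ -\frac{\epsilon^{n_2}}\xi\int_{-1}^1\frac{d\sigma}{\cosh^22\sigma}+\frac{C\epsilon^{-n_2}}{\sqrt\xi}\leq-\frac{\epsilon^{n_2}}{2\xi}. \]
In particular all close branches contribute with the same sign.

For $N$ large, a point of $\Gamma$ where $|\nabla h|=a^N$ lies on a close branch with $2\xi\leq|z|^2\leq\epsilon^{-2n_2}a^{2N}$. Therefore
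\[ P'(e_1)\leq\epsilon^{-n_4-1}-\epsilon^{3n_2}a^{-2N}, \]
which is at most $-1$ if $N$ is large.
\end{pf}

We now fix $N$. By the mean value theorem in case (i), and by Lemma \ref{saddle} in case (ii), there is a loop $\Gamma_*=\Gamma_{e_*}$ with
\begin{equation}\label{good}
g(e_*)\geq a^N,\qquad P(e_*)\leq2a^{-n_0},\qquad|P'(e_*)|\geq1 .
\end{equation}

\subsection{End of the proof of Theorem \ref{t1}}

Call a function depending on $a$ \emph{moderate} if each of its derivatives, of order $0$ included, is $O(a^{-n})$ for some $n$. Call it \emph{negligible} if each of them is $O(a^n)$ for all $n$. Near $\Gamma_*$, the functions $h$, $\beta$ and $1/\beta$ are moderate and $E$ is negligible.

By (\ref{low}) and (\ref{good}), the length of $\Gamma_*$ and its inverse are moderate. So is the parametrisation of $\Gamma_*$ by normalised arc length $\sigma\in\bR/\bZ$. Transport it by the flow of $\nabla h/|\nabla h|^2$ for times at most $a^n$. Here $n>K$ is so large that the flow stays in $\{|\nabla h|\geq a^N/2\}$ and that $a^n$ times the Lipschitz constant of this field is small. This gives coordinates $(\sigma,e)$, with $e=h$ and $|e-e_*|\leq a^n$, on an annulus around $\Gamma_*$. The chart and its inverse are moderate.

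Replace $\sigma$ by $\varphi\in\bR/\bZ$, the time of the flow of $X_h$ counted from $\{\sigma=0\}$ and divided by $P(e)$. This is an integral in $\sigma$ of a moderate function with moderate reciprocal, so the new chart and its inverse are also moderate. With $\nu=1/P$, the system (\ref{nf}) reads
\[ \frac{d\varphi}{d\theta}=\nu(e)+\text{negligible},\qquad\frac{de}{d\theta}=\text{negligible}. \]
The function $\nu$ is moderate, and $|\nu'(e_*)|\geq a^{2n_0}/4$ by (\ref{good}).

Put $e=e_*+a^{n'}I$ with $|I|\leq2$, and $\eta=2\pi a^{n'}\nu'(e_*)$. If $n'$ is large and $a\to0$, then $\eta\to0$, and the time $2\pi$ map on $|I|\leq1$ is
\[ (\varphi,I)\mapsto\big(\varphi+2\pi\nu(e_*)+\eta\,(I+o(1)),\ I+\eta\,o(1)\big), \]
where the terms $o(1)$ tend to zero in $C^{k_0}$. This map comes from a Hamiltonian flow. The signed area between a non-contractible curve and its image is thus zero, and the two curves meet. Theorem \ref{moser} provides an invariant non-contractible Jordan curve.

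Its images $\Lambda_\theta$ under the flow form a continuous periodic family of non-contractible Jordan curves in the annulus $|I|\leq2$. This annulus does not contain $y_\pm$, so each $\Lambda_\theta$ separates $y_+$ from $y_-$, as $\Gamma_*$ does. The solution joining $y_+$ to $y_-$ must then lie on $\Lambda_\theta$ at some time $\theta$. By uniqueness it does so at all times, which is absurd. This proves Proposition \ref{barrier} and Theorem \ref{t1}.\hfill$\square$

\subsection{The magnetic moment to all orders}

We now assume the hypotheses of Theorem \ref{t2}. Since $B\wedge B=0$, the matrix $J=\tilde B/\beta$ has rank two and $J^3=-J$ on $U$. The generator of the flow on $U\times\bR^d$ is
\[ X=\beta R+X_1,\qquad R=(Jv)\cdot\pa_v,\qquad X_1=v\cdot\pa_x . \]
Let $\mathcal P^p$ be the space of polynomials in $v$ with coefficients in $S^p$. The next lemma is Kruskal's construction \cite{Kr,BuS}. We give the proof because we need estimates which are uniform up to the boundary.

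\begin{lemma}\label{mu}
For every $N$ there is a function $\mu$ with
\[ \mu-\frac{|Jv|^2}{2\beta}\in\mathcal P^{-1-\kappa},\qquad X\mu\in\mathcal P^{-N}. \]
\end{lemma}

\begin{pf}
Say that a tensor field has order $p$ if its components in the frame $(\beta^{-\delta}\pa_{x_j},\pa_{v_j})$ and the dual coframe lie in $\mathcal P^p$. The vectors of this frame preserve each $\mathcal P^p$, and their brackets have order $0$. Hence orders add under products, contractions and Lie derivatives. The fields $\beta R$ and $X_1$ have orders $1$ and $1-\kappa$.

The flow $r_\theta(x,v)=(x,e^{\theta J}v)$ of $R$ is $2\pi$-periodic and preserves orders. So do the operators
\[ \langle Q\rangle=\frac1{2\pi}\int_0^{2\pi}r_\theta^*Q\,d\theta,\qquad
\mathcal IQ=\frac1{2\pi}\int_0^{2\pi}(\theta-\pi)\,r_\theta^*Q\,d\theta . \]
They satisfy $L_R\mathcal IQ=Q-\langle Q\rangle$ and $\langle\mathcal IQ\rangle=0$. We work with formal power series in $\varepsilon$, and put $X_\varepsilon=\beta R+\varepsilon X_1$.

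\smallskip
\emph{Step 1: normal form.}
We find $G=\sum_{k\geq1}\varepsilon^kG_k$, with $G_k$ a vector field of order $-k\kappa$, such that $Y=e^{L_G}X_\varepsilon$ commutes with $R$. The coefficient of $\varepsilon^k$ in $Y$ is $[G_k,\beta R]+Q_k$, where $Q_k$ has order $1-k\kappa$ and depends only on $G_1,\dots,G_{k-1}$. Put
\[ G_k'=\beta^{-1}\mathcal IQ_k,\qquad G_k=G'_k+\beta^{-1}\mathcal I(G_k'\beta)\,R . \]
Since $R\beta=0$ and $\langle G_k'\beta\rangle=0$, we get $[G_k,\beta R]=\langle Q_k\rangle-Q_k$, as required. In particular $Q_1=X_1$, and the $x$-component of $G_1$ is $\xi=-Jv/\beta$.

\smallskip
\emph{Step 2: the invariant.}
Locally write $B=dA$, and put
\[ \alpha=A+\varepsilon\,v\cdot dx,\qquad\omega=d\alpha=B+\varepsilon\sum dv_j\wedge dx_j . \]
We have $\iota_{X_\varepsilon}\omega=-\varepsilon^2d(|v|^2/2)$, so $L_{X_\varepsilon}\alpha$ is exact. Hence $\tilde\alpha=e^{L_G}\alpha$ satisfies $L_Y\tilde\alpha=dF$ for some $F$. Let $\bar\mu=\langle\tilde\alpha(R)\rangle$. Since $[Y,R]=0$,
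\[ Y\bar\mu=\langle(L_Y\tilde\alpha)(R)\rangle=\langle RF\rangle=0 . \]
Now $\alpha(R)=0$, and exact forms do not contribute to the average. Cartan's formula thus gives
\[ \bar\mu=\sum_{j\geq1}\frac1{j!}\big\langle(L_G^{j-1}\iota_G\omega)(R)\big\rangle . \]
So $\bar\mu$ does not depend on $A$, and is defined on all of $U\times\bR^d$. The forms $B$ and $\sum dv_j\wedge dx_j$ have orders $-1+2\kappa$ and $-1+\kappa$. The coefficient of $\varepsilon^k$ in $\bar\mu$ therefore lies in $\mathcal P^{-1-(k-2)\kappa}$.

\smallskip
\emph{Step 3: the leading term.}
Since $\iota_RB=0$, the coefficient of $\varepsilon$ in $\bar\mu$ vanishes. The coefficient of $\varepsilon^2$ is the average of
\[ -Jv\cdot\xi+\tfrac12B(\xi,R\xi)=\frac{|Jv|^2}\beta-\frac{|Jv|^2}{2\beta}=\frac{|Jv|^2}{2\beta}. \]
Hence $\varepsilon^{-2}e^{-L_G}\bar\mu=\sum_{k\geq0}\varepsilon^k\mu_k$, with $\mu_0=|Jv|^2/(2\beta)$ and $\mu_k\in\mathcal P^{-1-k\kappa}$. This series is annihilated by $X_\varepsilon$. It follows that
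\[ X(\mu_0+\dots+\mu_k)=X_1\mu_k\in\mathcal P^{-(k+1)\kappa}, \]
and it suffices to take $k$ large.
\end{pf}

\begin{lemma}\label{cone}
If $\beta(x)$ is large, then for every $\eta>0$ the unit vectors $v$ with $|\beta(x)\mu(x,v)|\leq\eta$ form a set of measure at most $C\eta$.
\end{lemma}

\begin{pf}
We may assume $\eta\leq1/20$. Write $v=v_\perp+(1-|v_\perp|^2)^{1/2}\hat v$, with $v_\perp$ in the range of $J$ and $\hat v$ a unit vector in $\ker J$. Since $\beta\mu=|v_\perp|^2/2+O(\beta^{-\kappa})$, the set considered lies in $\{|v_\perp|\leq1/2\}$.

For fixed $\hat v$, the function $\psi(v_\perp)=\beta\mu$ has Hessian at least $1/2$ on this disc. In polar coordinates centred at its minimum point, $\pa_\varrho\psi\geq\varrho/2$. On each ray we thus have $\int_{|\psi|\leq\eta}\varrho\,d\varrho\leq4\eta$.
\end{pf}

\subsection{End of the proof of Theorem \ref{t2}}

Let $0<\epsilon<1$ and $\ell=\lambda^{\epsilon/(m+2)}$. Choose $N$ so that $\ell^{m-N}\leq\lambda^{-2}$, and let $\mu$ be given by Lemma \ref{mu}. On $M$ we have $|\mu|\leq C_0/\beta$. For large $\lambda$, put
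\[ F_\lambda=\chi(\beta/\ell)\,\big(1-\chi(\lambda|\mu|/C_0)\big). \]
This function vanishes where $\beta\leq\ell$, and equals $1$ where $\beta\geq\lambda$. Moreover
\[ |XF_\lambda|\leq C\ell^\delta\,1_{\{\ell\leq\beta\leq2\ell,\ |\beta\mu|\leq4C_0\ell/\lambda\}}+C\lambda\beta^{-N}1_{\{\beta\geq\ell\}} . \]
By (H1) and Lemma \ref{cone},
\begin{equation}\label{flux}
\int_M|XF_\lambda|\leq C\ell^{m+2}\lambda^{-1}+C\lambda\,\ell^{m-N}\leq C\lambda^{-1+\epsilon}.
\end{equation}

Along a trajectory going from $\{\beta\leq\ell\}$ to $\{\beta\geq\lambda\}$, the integral of $|XF_\lambda|$ is at least $1$. So (b) follows from (\ref{liou}) and (\ref{flux}). Letting $\lambda\to\infty$ shows that almost every trajectory is complete. Part (c) follows from (b) and the Borel--Cantelli lemma, with $T=2^k$ and $\lambda=T^{1+\epsilon}$, applying (b) with a smaller value of $\epsilon$.

It remains to prove recurrence. Let $W\subset M$ be a relatively compact measurable set of complete trajectories whose images $\phi_n(W)$, $n\geq0$, are disjoint. Then, for all $F\geq0$,
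\[ \int_W\int_0^\infty F(\phi_tz)\,dt\,dz\leq\int_MF . \]
Taking $F=1_{\{\beta\leq\lambda\}}$ shows that almost every trajectory from $W$ reaches $\{\beta\geq\lambda\}$. Taking $F=|XF_\lambda|$ then shows that $W$ has measure at most $C\lambda^{-1+\epsilon}$ for all large $\lambda$. So $\phi_1$ has no wandering set of positive measure. The Poincar\'e recurrence argument, applied to a countable basis of open sets, completes the proof.\hfill$\square$

\subsection{Fields with a regular direction}

Theorem \ref{t3} follows from Lemma \ref{null}(a) and the next proposition, applied to countably many faces.

\begin{proposition}\label{loc}
Let $(V,f)$ be a face such that (\ref{reg}) holds whenever $x\in V_+$ tends to a point of $\Sigma$. Then the trajectories ending on this face form a null set.
\end{proposition}

\begin{pf}
Fix $y\in\Sigma$, and let $n\neq0$ be the limit of $B/\beta$ at $y$. We first show that $df_y$ vanishes on $\ker n$. Otherwise there is $k\in\ker n$ with $df_y(k)=1$. Choose vectors $e,e'$ with $n(e,e')=1$, and put
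\[ W=B(e,e')\,k+B(e',k)\,e+B(k,e)\,e' . \]
Then $\dv W=dB(k,e,e')=0$, and $W/\beta\to k$ as $x\to y$.

Let $\Pi$ be the projection onto $\ker df_y$ along $k$, so that $(f,\Pi(x-y))$ are local coordinates. Let $G=\max\big(0,\,r+f(x)-|\Pi(x-y)|\big)$. For small $r$, we have $df(W)\geq\beta/2\geq|\Pi W|$ on $\{0<f\leq r,\ G>0\}$. Hence $\dv(GW)\geq0$ there, and the flux of $GW$ through $\{f=t\}$ is a non-decreasing function of $t\in(0,r]$. But this flux tends to $+\infty$ as $t\to0$, because $\beta\to\infty$ on $\Sigma$. This is a contradiction.

Since $n$ is antisymmetric, there is therefore a vector $w$ with $n(w,\cdot)=df_y$. Consider a trajectory ending at $y$, and put $\varrho(t)=1/\beta(x(t))$. As $t\to\tau$ we have $\varrho\to0$ and $\dot\varrho\to0$, so $\varrho=o(\tau-t)$. By (\ref{lor}),
\[ \frac d{dt}(\varrho\,w\cdot\dot x)=n(w,\dot x)+o(1)=\frac d{dt}f(x(t))+o(1). \]
Integrating from $t$ to $\tau$ gives $f(x(t))=o(\tau-t)$. We conclude with Lemma \ref{null}(b).
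\end{pf}

\subsection{Semialgebraic fields}

We prove Theorem \ref{t4} in three steps.

\smallskip
\emph{An integrable field lets particles escape.}
Let $\beta\in L^1(V_+)$ and $y\in\Sigma$. Normalise $f$ so that $|\nabla f(y)|=1$. Choose a ball $V'\Subset V$ centred at $y$, of radius $2r$, on which $|\nabla f-\nabla f(y)|\leq1/8$. For small $\eta$, the initial conditions with
\[ |x-y|<r,\qquad0<f(x)<\eta,\qquad\nabla f(y)\cdot v<-3/4 \]
have measure at least $c\eta$. Up to time $\min(2\eta,\tau)$, their trajectories stay in $V'_\eta=V'\cap\{0<f<4\eta\}$. By (\ref{liou}), those with $\int\beta\,dt\geq1/8$ on this time interval have measure at most $C\eta\int_{V'_\eta}\beta=o(\eta)$. For the others the velocity changes by less than $1/8$, so $\frac d{dt}f\leq-1/2$ and $\tau\leq2\eta$. Thus a set of positive measure is not complete.

\smallskip
\emph{A non-integrable field confines almost all particles.}
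Assume that $\beta$ is integrable on no face. By Theorem \ref{puis} and Lemma \ref{null}(a), it is enough to consider a face on which (\ref{px}) holds, necessarily with $\alpha\geq1$. If $\alpha>1$, Proposition \ref{loc} applies.

If $\alpha=1$, then $B=f^{-1}B_0+O(f^{-1+1/q})$ with $B_0=\hat B(0,y)$. The most singular term in $dB=0$ gives $df\wedge B_0=0$. So $B_0=df\wedge\sigma$, where $\sigma$ is a non-vanishing 1-form in the variables $y$. As in \cite{Ma2}, we use a tangential momentum. Choose a smooth field $Y$ with $df(Y)=0$ and $\sigma(Y)=1$. By (\ref{lor}),
\[ \frac d{dt}\big(Y\cdot\dot x+\log f\big)=O(f^{-1+1/q}). \]
The right side is locally integrable up to $\Sigma$. By (\ref{liou}), it is integrable near $t=\tau$ along almost every trajectory ending on this face. For such a trajectory $\log f$ would stay bounded, which is absurd. This proves (a).

\smallskip
\emph{An integrable field does not confine the quantum particle.}
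Let $\beta\in L^1(V_+)$. Near some point of $\Sigma$, Theorem \ref{puis} applies with $B=0$ or $\alpha<1$. On a half box $Q=\{0<f<r,\ |y|<r\}$, the form $B$ then has a bounded primitive $A'$. It is obtained by integrating $\iota_{\pa_f}B$ from $f=r$ and adding a primitive of the restriction of $B$ to $\{f=r\}$. Write $A=A'+dF$ on $Q$. Let $\psi_0\geq0$ be a smooth cut-off supported in the full box, with $\psi_0\not\equiv0$ on $\Sigma$. Then $\psi=e^{iF}\psi_01_Q$ satisfies $\psi,(\nabla-iA)\psi\in L^2(\Omega)$.

If $H_A$ were essentially self-adjoint, its Friedrichs and Neumann extensions would coincide. So $\psi$ would be a limit of functions of $C_0^\infty(\Omega)$ in the form norm. The diamagnetic inequality would then give $|\psi|\in H^1_0(\Omega)$, although $|\psi|$ has a non-zero trace on $\Sigma$. Thus (b) follows from (a).\hfill$\square$

\section{Examples}

\subsection{Planar bottles}

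Let $\Omega$ be bounded. Suppose that, near the boundary,
\begin{equation}\label{whit}
\beta\geq cD^{-\alpha}\ \text{ with }\alpha>1,\qquad|\pa^\gamma B|\leq C_\gamma\beta D^{-|\gamma|}.
\end{equation}
Then $(\Omega,B)$ is a slowly varying bottle with $m=0$ and $\delta=1/\alpha$. Theorem \ref{t1} thus shows that Martins' field $(2+\sin\varphi)D^{-2}$ traps every trajectory. The same holds for $\tilde D^{-\alpha}$, $\alpha>1$, in any bounded open subset of $\bR^2$, where $\tilde D$ is Whitney's regularised distance.

In the whole plane, the theorem applies when $\beta\geq c|x|^\alpha$ for some $\alpha>0$ and $|\pa^\gamma B|\leq C_\gamma\beta$ for large $|x|$. All trajectories are then bounded. In $\bR^3$, the same hypotheses give recurrence of almost every trajectory.

\subsection{Polytopes, toroidal and non-toroidal domains}

We return to the examples of \cite[Section 5]{CT}, with $\Omega$ bounded. For polytopes, $\beta\geq D^{-2}$ and $\pa^\gamma B=O(D^{-2-|\gamma|})$. For toroidal domains, $A=A_0/D^\alpha$ with $\alpha\geq1$, and $\beta$ is comparable to $D^{-\alpha-1}$. In both cases (\ref{whit}) holds.

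For non-toroidal domains, $A=A_0/D^2$, and the 1-form $\omega$ induced by $A_0$ on $\pa\Omega$ satisfies $d\omega\neq0$ at its finitely many zeros. We have
\[ B=D^{-2}dA_0-2D^{-3}\,dD\wedge A_0 . \]
The second term dominates where $|dD\wedge A_0|\geq CD$. The remaining points are close to zeros of $\omega$, and there the tangential part of $B$ is of size $D^{-2}$. So $\beta$ is comparable to $D^{-2}+D^{-3}|dD\wedge A_0|$, and (\ref{whit}) follows.

For $d=3$, Theorem \ref{t2} applies to all three families. In any dimension Theorem \ref{t3} applies, with $Z$ the union of the faces of codimension at least two, or the zero set of $\omega$. Unlike in \cite{Ma2}, $\omega$ need not be closed.

\subsection{Optimality}\label{s:opt}

The following three examples prove Proposition \ref{opt}.

\smallskip
\emph{The case $\delta=1$, $d=2$.}
Let $\Omega=\{0<|x|<1\}$, with polar coordinates $(r,\varphi)$. Take $b_{12}=1/r$ near the origin and $b_{12}=(1-r)^{-2}$ near the circle. Then (H1) holds, and (H2) holds with $\delta=1$. Near the origin, $r^2\dot\varphi+r$ is conserved. If it vanishes, then $\dot r^2=s^2-1$. For $s>1$, some trajectories thus reach the origin in finite time.

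\smallskip
\emph{The case $\delta=1$, $d=3$.}
Let $\Omega$ be a solid torus, with normal coordinates $(\sigma_1,\sigma_2,D)$ near its boundary, the $\sigma_j$ being angles. Near the boundary, take
\[ A=\cos(D^{-\alpha})\,d\sigma_1+\sin(D^{-\alpha})\,d\sigma_2,\qquad\alpha>0 . \]
Then $\beta$ is comparable to $D^{-\alpha-1}$, and (H2) holds with $\delta=1$. The fields $Y_j=\pa/\pa\sigma_j$ preserve $A$, so $\frac d{dt}\big(Y_j\cdot\dot x+A(Y_j)\big)=O(s^2)$.

Start from $D<\eta$ and $\dot D<0$, with tangential velocity less than $1$. Since $A$ is bounded, the tangential velocity stays below $C(1+s\eta)$ up to time $2\eta/s$. If $s$ is large and $\eta$ is small, it follows that $\dot D\leq-s/2$. So an open set of trajectories hits the boundary.

\smallskip
\emph{The loss cone.}
Let $\Omega=\{0<|x|<1\}\subset\bR^3$. Let $B$ be a monopole field centred at the origin, plus a non-toroidal field as above supported in $\{|x|>1/2\}$. This is a slowly varying bottle with $\delta=1/2$, and $\beta=c|x|^{-2}$ near the origin.

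For $|x|<1/2$ we have $x\cdot\ddot x=0$, so $|x(t)|^2$ evolves as for a free particle. Radial trajectories hit the origin. The unit speed trajectories starting in $\{1/8\leq|x|\leq1/4\}$ which reach $\{|x|\leq r\}$ before time $1$ have measure at least $c'r^2$. For $\lambda=cr^{-2}$, this is a constant multiple of $1/\lambda$.

\end{document}
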